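\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\hY}{\widehat Y}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal Stopping of the Maximum of an Arbitrary L\'evy Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the discounted optimal stopping problem for a continuous nondecreasing function of the running maximum of a L\'evy process that may jump in both directions. This includes the capped and uncapped American lookback problems, which Kyprianou and Ott solved for spectrally negative processes. Their differential equation is replaced by a nonlinear Volterra equation whose kernel does not depend on the payoff. The value is finite if and only if this equation has a solution. The solution is then unique, and it determines the value function and the optimal boundary. No smoothness or moment assumption is made. We also prove a form of Peskir's maximality principle in this generality and, under a Cram\'er condition, an explicit test for finiteness of the value.
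\end{abstract}

\section{Introduction}
Let $X=\{X_t:t\ge0\}$ be a L\'evy process relative to a filtration $\mathbb F$ satisfying the usual conditions. We assume only that its paths are not monotone. For $(x,s)$ in $E=\{(x,s)\in\R^2:x\le s\}$, let $\P_{x,s}$ be the law under which $X_0=x$ and $\oX_t=s\vee\sup_{u\le t}X_u$. Write $\P_x=\P_{x,x}$ and $\P=\P_0$. Given $q>0$ and a continuous nondecreasing function $f:\R\to[0,\infty)$, we study
\begin{equation}\label{problem}
V(x,s)=\sup_\tau\E_{x,s}\big[e^{-q\tau}f(\oX_\tau)\big].
\end{equation}
The supremum is over all $\mathbb F$-stopping times, and the payoff is zero on $\{\tau=\infty\}$. The principal example is
\begin{equation}\label{lookback}
f(s)=(e^{s\wedge\epsilon}-K)^+,\qquad K\ge0,\quad\epsilon\in(\log K,\infty].
\end{equation}

For $K=0$ and $\epsilon=\infty$ this is the Russian option of Shepp and Shiryaev \cite{SS}. It was solved for spectrally negative processes by Avram, Kyprianou and Pistorius \cite{AKP}, and for phase-type jumps by Asmussen, Avram and Pistorius \cite{AAP}. Christensen and Irle \cite{CI} treat a discrete-time version. For $K>0$ and $\epsilon=\infty$, Guo and Shepp \cite{GS} and Pedersen \cite{Ped} dealt with Brownian motion, and Gapeev \cite{G} added exponential jumps. Ott \cite{O} introduced the cap for spectrally negative processes.

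The closest work is that of Kyprianou and Ott \cite{KO}. They solved \eqref{problem}--\eqref{lookback} when $X$ has no positive jumps and, in the bounded variation case, an atomless L\'evy measure. It is then optimal to stop when $\oX-X$ reaches $g(\oX)$, where
\begin{equation}\label{KOode}
g'(s)=1-\frac{e^sZ^{(q)}(g(s))}{(e^s-K)\,qW^{(q)}(g(s))}
\end{equation}
and $W^{(q)},Z^{(q)}$ are the scale functions of $X$. Egami and Oryu \cite{EO} allow more general rewards, again without positive jumps. Both works use the continuity of $\oX$. We know of no solution for a general L\'evy process, even when $K=0$ and $\epsilon=\infty$.

We remove both restrictions on $X$, and we allow any payoff $f$ as in \eqref{problem}. The unknown in our equation is the diagonal value $U(s)=V(s,s)$. The boundary $g(s)$ is then a root of
\[
R_{g(s)}U(s)=f(s),
\]
where $R_a$ is the discounted first passage kernel of $X$ reflected at its \emph{infimum}. This identity takes the place of smooth and continuous fit. As in \cite{KO}, the solution is semi-explicit. Its ingredients depend only on $X$ and $q$, and are given by scale functions when the jumps have one sign, but we do not claim closed forms for them in general. We also show that Peskir's maximality principle \cite{P} holds. This requires proof, since the principle can fail for other payoffs even for diffusions \cite{RZ}.

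Several ideas come from elsewhere. The quantity $R_aU(s)$ is a Gittins index in the restart form of Katehakis and Veinott \cite{KV}. See \cite{KM} for indices of L\'evy processes, \cite{NY} for barriers identified through the reflected process, and \cite{BEK} for representations by running extrema. Writing the value as a potential follows Mordecki and Salminen \cite{MS}, and we construct its density by a differentiation argument in the manner of \cite{AF}. Lemma~\ref{fluct} is a variant of the path decompositions in \cite{GP,Mi}.

Section~\ref{app} describes the financial application. Sections~\ref{prelim} and~\ref{regimes} fix notation and separate two regimes, and Section~\ref{candidate} motivates the equation. The results are stated in Section~\ref{main}, specialised to one-sided jumps in Section~\ref{examples}, and proved in Section~\ref{proofs} with the help of two appendices.

\section{Application to capped American lookback options}\label{app}
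Suppose that an asset has price $e^{X_t}$ under a pricing measure and that the interest rate is $r_0\ge0$, so that $\E[e^{X_1}]=e^{r_0}$. A perpetual lookback option with strike $K$, cap $e^\epsilon$ and penalty rate $\alpha\ge0$ has price \eqref{problem}--\eqref{lookback} with $q=r_0+\alpha$; see \cite[Section 2]{KO}. The Merton, variance gamma, normal inverse Gaussian and CGMY models have upward jumps and lie outside \cite{KO}. Theorems~\ref{thm:main} and~\ref{thm:look} cover all of them when $q>0$.

\section{Preliminaries}\label{prelim}
Let $\Pi$ be the L\'evy measure of $X$, and let $\psi(\theta)=\log\E[e^{\theta X_1}]\in(-\infty,\infty]$. If $X$ has bounded variation, $\mathtt d\in\R$ denotes its drift. Put
\[
\uX_t=\inf_{u\le t}X_u,\quad \xi=(X,\oX),\quad Y=\oX-X,\quad\hY=X-\uX,\quad\tau_y^+=\inf\{t\ge0:X_t>y\}.
\]
Let $\zeta$ be an exponential time of rate $q$, independent of $\mathbb F$. The strong Markov property is always used together with the lack of memory of $\zeta$. Quasi-left-continuity gives the following standard fact.
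\begin{itemize}
\item[(H)] Let $B\subset E$ be closed, with entrance time $\tau_B$. Almost surely, $\tau_B\le t$ whenever the closure of $\{\xi_u:u\le t\}$ meets $B$.
\end{itemize}

Three objects replace the scale functions. The first is the law under $\P$ of the Wiener--Hopf factor $M=\oX_\zeta$. The second is the law under $\P$ of the largest drawdown from the final maximum,
\[
D=\sup\{Y_t:t\le\zeta,\ \oX_t=\oX_\zeta\}.
\]
The third is the kernel defined, for $a>0$ and Borel $u\ge0$, by
\[
R_au(s)=\E\big[e^{-q\rho_a}u(s+\hY_{\rho_a}-a)\big],\qquad\rho_a=\inf\{t\ge0:\hY_t>a\}.
\]
We write $r(a)=\E[e^{-q\rho_a}]<1$ and
\[
\nu(da)=\frac{\P(D\in da)}{1-r(a)},\qquad a>0.
\]
When a level $s$ is fixed, we also put $T=\tau_s^+\wedge\zeta$ and $A=s-\uX_T$.

\begin{lem}\label{fluct}
\begin{itemize}
\item[(a)] Under $\P_s$, the variables $D$ and $\oX_\zeta$ are independent.
\item[(b)] For $x<s$ and Borel $u,\phi\ge0$,
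\begin{align*}
\E_x\big[\phi(A)u(X_{\tau_s^+});\tau_s^+<\zeta\big]&=\E_x\big[\phi(A)R_Au(s)\big],\\
\E_x\big[\phi(A);\zeta<\tau_s^+\big]&=\E_x\big[\phi(A)(1-r(A))\big].
\end{align*}
\item[(c)] If $M$ has no atom in $(0,\infty)$, then $\P(D\le a)=\lim_{\delta\downarrow0}\P(\uX_\zeta\ge-a\mid M\le\delta)$ for $a>0$.
\end{itemize}
\end{lem}
The proof is in Appendix~\ref{exc}.

\section{The two regimes}\label{regimes}
Every process under consideration belongs to one of the following classes.
\begin{itemize}
\item[(R)] $0$ is regular for $(-\infty,0)$. This includes unbounded variation, and bounded variation with $\mathtt d<0$.
\item[(I)] $0$ is irregular for $(-\infty,0)$. This includes bounded variation with $\mathtt d>0$, and compound Poisson processes.
\end{itemize}
By duality $Y_\zeta$ has the law of $-\uX_\zeta$ under $\P$. Since $D\ge Y_\zeta$, it follows that $D>0$ almost surely in regime (R). In regime (I) the process $\xi$ spends positive time on the diagonal, and this will produce an obstacle term.

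\section{Candidate solution}\label{candidate}
This section is heuristic. Suppose that $U$ is known and that the maximum equals $s$. Stopping pays $f(s)$, while crossing the level $s$ pays $U(X_{\tau_s^+})$. If $s-a$ is the critical point, then falling below it is worth the same as restarting from it. A process that is always restarted there is reflected at $s-a$, and it earns $R_aU(s)$. This suggests that $R_{g(s)}U(s)=f(s)$.

An excursion from the maximum that reaches depth $a>g(s)$ should then carry an early exercise premium $f(s)-R_aU(s)$, and $U$ should be the expected sum of all the premiums. By Lemma~\ref{fluct}(b), such an excursion is the one in progress at time $\zeta$ with probability $1-r(a)$. We may therefore count only that last excursion, with weight $1/(1-r(D))$. This gives equation \eqref{eq} below.

\section{Main results}\label{main}
\subsection{The equation}
For Borel $u\ge0$, define
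\begin{equation}\label{N}
\N u(s)=\int_{(0,\infty)}\big(f(s)-R_au(s)\big)^+\,\nu(da).
\end{equation}
We consider the equation
\begin{equation}\label{eq}
u(s)=\E\big[(\N u+\kappa)(s+M)\big],\qquad s\in\R.
\end{equation}
A \emph{solution} is a Borel function $u:\R\to[0,\infty)$ that satisfies it in the following sense.
\begin{itemize}
\item In regime (R), $\kappa=0$.
\item In regime (I), $u\ge f$, and $\kappa:\R\to[0,\infty)$ is some Borel function that vanishes on $\{u>f\}$.
\end{itemize}
The right-hand side of \eqref{eq} involves $u$ only on $[s,\infty)$, so the equation is of Volterra type. No growth or boundary condition is imposed.

\subsection{Solution of the stopping problem}
\begin{thm}\label{thm:main}
The function $V$ is either finite everywhere or infinite everywhere. It is finite if and only if \eqref{eq} has a solution. In that case the following hold.
\begin{itemize}
\item[(a)] The solution is unique and continuous, and it equals $U(s)=V(s,s)$.
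\item[(b)] Let $g(s)=\inf\{a>0:R_aU(s)\le f(s)\}\in[0,\infty]$. For $a>0$, we have $R_aU(s)\le f(s)$ if and only if $a\ge g(s)$. Moreover $g(s)<\infty$ if $f(s)>0$, and
\begin{equation}\label{fit}
R_{g(s)}U(s)=f(s)\qquad\text{whenever }0<g(s)<\infty.
\end{equation}
\item[(c)] The stopping region $\{(x,s):V(x,s)=f(s)\}$ equals $\{(x,s):s-x\ge g(s)\}$, and
\[
\tau^*=\inf\{t\ge0:\oX_t-X_t\ge g(\oX_t)\}
\]
is optimal. For $x<s$,
\begin{equation}\label{value}
V(x,s)=\E_x\big[f(s)\vee R_AU(s)\big].
\end{equation}
\end{itemize}
\end{thm}

\subsection{The lookback payoff}
\begin{thm}\label{thm:look}
Let $f$ be given by \eqref{lookback}. Then $V$ is finite if and only if $\epsilon<\infty$ or $\psi(1)<q$. In that case the following hold.
\begin{itemize}
\item[(a)] The boundary $g$ is infinite on $(-\infty,\log K]$, finite and nonincreasing on $(\log K,\infty)$, and zero on $[\epsilon,\infty)$. If $K>0$, then $g(s)\to\infty$ as $s\downarrow\log K$. Also $\P_{x,s}(\tau^*<\infty)=\P_{x,s}(\oX_\infty>\log K)$.
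\item[(b)] For $\log K<s<\epsilon$, we have $g(s)=0$ if and only if $X$ has bounded variation and
\begin{equation}\label{beta}
\mathtt d^+e^s+\int_{(0,\infty)}\big(e^{(s+y)\wedge\epsilon}-e^s\big)\,\Pi(dy)\le q(e^s-K).
\end{equation}
\item[(c)] Let $\epsilon=\infty$ and $m(a)=\E[e^{-q\rho_a+\hY_{\rho_a}-a}]$. Let $c^*$ be the least $c\ge1$ such that
\begin{equation}\label{russian}
c\ge\E[e^M]\int_{(0,\infty)}(1-c\,m(a))^+\,\nu(da),
\end{equation}
and let $k^*=\inf\{a>0:c^*m(a)\le1\}$. If $K=0$, then $U(s)=c^*e^s$ and $g\equiv k^*$. If $K>0$, then
\[
k^*\le g(s)\le k^*-\log(1-Ke^{-s}),\qquad s>\log K.
\]
\end{itemize}
\end{thm}

\subsection{The maximality principle}
Equation \eqref{eq} has a local form, which plays the role of \eqref{KOode} without its boundary condition:
\begin{equation}\label{local}
u(s)=\E_s\big[(\N u+\kappa)(\oX_\zeta);\oX_\zeta\le y\big]+\E_s\big[e^{-q\tau_y^+}u(X_{\tau_y^+})\big],\qquad s\le y.
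\end{equation}
Solutions are understood as for \eqref{eq}. Every solution of \eqref{eq} solves \eqref{local}, by the strong Markov property at $\tau_y^+$. Conversely, a solution of \eqref{local} solves \eqref{eq} if the last term tends to zero as $y\to\infty$.

\begin{thm}\label{thm:max}
The function $V$ is finite if and only if \eqref{local} has a solution. In that case $U$ is the minimal solution. Consequently $g$ is the minimal boundary: every solution $u$ satisfies $g(s)\le\inf\{a>0:R_au(s)\le f(s)\}$.
\end{thm}

In particular, for \eqref{lookback} with $\epsilon<\infty$, the function $U$ is the only solution of \eqref{local} that equals $e^\epsilon-K$ on $[\epsilon,\infty)$. Under a Cram\'er condition, solvability can be decided explicitly.

\begin{prop}\label{prop:test}
Suppose that $q<\psi(\theta)<\infty$ for some $\theta>0$, and let $\Phi>0$ solve $\psi(\Phi)=q$. Then $V$ is finite if and only if
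\[
\E\big[f(M);\,f(M)>e^{\Phi X_\zeta}\big]<\infty.
\]
\end{prop}

For standard Brownian motion, $M$ and $M-X_\zeta$ are independent exponential variables of rate $\Phi$. If $f(s)=e^{\Phi s}s^{-p}$ for large $s$, the value is therefore finite exactly when $p>1/2$, whereas $\E[f(M)]<\infty$ requires $p>1$.

\begin{rem}
Monotonicity of $f$ cannot be dropped. Let $X$ be the difference of two independent Poisson processes. Take $f(0)>0$ small, $f(1/2)=1$ and $f=0$ on $[1,\infty)$. Then it is optimal to stop at $(-1,0)$ but not at $(-3/2,0)$, so there is no boundary $g$.
\end{rem}

\begin{rem}
In \cite{KO} the payoff on $\{\tau=\infty\}$ is $\limsup_te^{-qt}f(\oX_t)$. This gives the same value, because the upper limit is zero when $V$ is finite, by Lemma~\ref{aux}(b). The case $q=0$ is immediate: monotone convergence gives $V(x,s)=\E_{x,s}[f(\oX_\infty)]$.
\end{rem}

\section{Examples}\label{examples}
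Assume that $V$ is finite. For a spectrally negative process, write $W=W^{(q)}$, $Z=Z^{(q)}$ and $\Phi=\Phi(q)$, and put $\vartheta=(Z-1)/W$. We use the standard identities in \cite[Chapter 8]{K}, due in the reflected case to \cite{AKP,Pi}. In particular, the two-sided exit formulae show that the process started at $x\in(0,b)$ stays in $[0,b]$ until time $\zeta$ with probability
\begin{equation}\label{twosided}
W(x)\big(\vartheta(b)-\vartheta(x)\big).
\end{equation}

\subsection*{No positive jumps}
Here $M$ is exponential of rate $\Phi$, and $R_au(s)=u(s)/Z(a)$. The function $\lambda=W_+'/W$ decreases to $\Phi$, and $\Phi Z-qW$ tends to zero at infinity. Lemma~\ref{fluct}(c) and \eqref{twosided} give
\[
\Phi\,\P(D\le a)=qW(a)-(Z(a)-1)\lambda(a),\qquad\text{so that}\qquad\Phi\,\nu(da)=-Z(a)\,d\lambda(a).
\]
Where $f>0$, identity \eqref{fit} gives $U=fZ(g)$, so $g$ is continuous there. On the open set $\{U>f>0\}$, Fubini's theorem yields
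\[
\Phi\,\N U=f\int_g^\infty qW(a)(\lambda(a)-\Phi)\,da=f\big(\Phi Z(g)-qW(g)\big).
\]
On this set \eqref{eq} implies $U'=\Phi(U-\N U)=qfW(g)$. Wherever $f$ is also $C^1$, we obtain
\[
g'=1-\frac{f'Z(g)}{qfW(g)}.
\]
The exit formulae then give $V(x,s)=f(s)Z(x-s+g(s))$ for $f(s)>0$. For the payoff \eqref{lookback} this is \eqref{KOode} and the value function of \cite{KO}, now with no condition on the atoms of $\Pi$. When $q>\mathtt d$, condition \eqref{beta} gives their threshold $\log(K/(1-\mathtt d/q))$.

\subsection*{No negative jumps}
Now let $W,Z,\Phi$ be those of $-X$, and let $W(dy)$ have mass $W(0+)$ at zero. We are in regime (R), and
\[
\P(M\in dy)=\frac q\Phi W(dy)-qW(y)\,dy,\qquad r(a)=Z(a)-\frac{qW(a)^2}{W_+'(a)}.
\]
Lemma~\ref{fluct}(c) and \eqref{twosided} give $\P(D\le a)=\Phi\vartheta(a)/q$. Hence $\nu(da)=(\Phi/q)W'(a)W(a)^{-2}\,da$, and $U$ is the unique solution of
\[
u(s)=\int_{[0,\infty)}\big(W(dy)-\Phi W(y)\,dy\big)\int_0^\infty\big(f(s+y)-R_au(s+y)\big)^+\frac{W'(a)}{W(a)^2}\,da.
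\]
The kernel is explicit as well. The resolvent of $\hY$ killed at $\rho_a$ and the compensation formula give
\[
R_aU(s)=r(a)U(s)+\int_{[0,a]}\Big(\frac{W(a)}{W'_+(a)}W(dy)-W(y)\,dy\Big)\int_{(a-y,\infty)}\big(U(s+y+z-a)-U(s)\big)\Pi(dz).
\]

\section{Proof of main results}\label{proofs}
Write $G_t=e^{-qt}f(\oX_t)$ and $Q_tw(z)=\E_z[e^{-qt}w(\xi_t)]$. We regard $f$ as a function on $E$ through the second coordinate. A Borel function $w:E\to[0,\infty]$ is \emph{supermedian} if $Q_tw\le w$ for all $t$. From the general theory we need only the following \cite[Chapter 3]{Sh}.
\begin{itemize}
\item[(S)] $V$ is the smallest supermedian function that dominates $f$.
\end{itemize}
We can realise $\xi_t$ under $\P$ as $(x+X_t,s\vee(x+\oX_t))$. This shows that $V$ is nondecreasing in each variable, so $f(s)\le V(x,s)\le U(s)$. Since $f(s\vee y)\le f(s)+f(y)$, we also have
\begin{equation}\label{forget}
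Q_tV(x,x)\le Q_tV(x,s)\le e^{-qt}f(s)+Q_tV(x,x).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:max}]
In Steps 1--3 we suppose that $V$ is finite at some point. By Lemma~\ref{aux}, $V$ is then finite and continuous, and $V(z)=\E_z[\mu(\xi_\zeta)]$ for a function $\mu\ge0$ that vanishes on $\{V>f\}$. Hence, for every stopping time $\tau$,
\begin{equation}\label{star}
V(z)=\E_z[\mu(\xi_\zeta);\zeta<\tau]+\E_z[e^{-q\tau}V(\xi_\tau)].
\end{equation}

\medskip\noindent\emph{Step 1: the stopping region.}
For the moment define $g(s)=\inf\{a\ge0:V(s-a,s)=f(s)\}$. By monotonicity and continuity, the set $\{V=f\}$ is closed and equals $\{s-x\ge g(s)\}$. Taking $\tau=\tau^*$ in \eqref{star} shows that $\tau^*$ is optimal.

Suppose that $s-g(s)<x\le s$, and let $\eta$ be the entrance time of $X$ into $(-\infty,s-g(s)]$. Taking $\tau=\eta\wedge\tau_s^+$ in \eqref{star} gives
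\begin{equation}\label{section}
V(x,s)=f(s)\,\P_x(\eta<T)+\E_x\big[U(X_{\tau_s^+});\tau_s^+<\eta\wedge\zeta\big].
\end{equation}

\medskip\noindent\emph{Step 2: the boundary.}
Fix $s$ and put $\gamma(a)=R_aU(s)$. We have $0\le\hY_{\rho_a}-a\le(\Delta X_{\rho_a})^+$. So the variables $e^{-q\rho_a}U(s+\hY_{\rho_a}-a)$, $a>0$, are dominated by
\[
U(s+1)+\sum_{t:\,\Delta X_t>1}e^{-qt}U(s+\Delta X_t),
\]
which is integrable by Lemma~\ref{aux}(a). They are right-continuous in $a$ and tend to zero as $a\to\infty$. Hence $\gamma$ is finite and right-continuous, and $\gamma(\infty)=0$.

Let $a,\delta>0$, $x=s-a$ and $\sigma=\inf\{t:X_t<x-\delta\}$. Almost surely $\{\sigma<T\}=\{A>a+\delta\}$. By \eqref{star} at $\sigma\wedge\tau_s^+$ and Lemma~\ref{fluct}(b),
\[
V(x,s)=\E_{x,s}[\mu(\xi_\zeta);\zeta<\sigma\wedge\tau_s^+]+\E_x[V(X_\sigma,s);A>a+\delta]+\E_x[\gamma(A);A\le a+\delta].
\]
The event $\{A\le a+\delta\}$ has positive probability. There are two cases.
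\begin{itemize}
\item If $a\ge g(s)$, then $V(X_\sigma,s)=V(x,s)=f(s)$. So $\E_x[\gamma(A)\mid A\le a+\delta]\le f(s)$.
\item If $a+\delta<g(s)$, the first term vanishes and $V(X_\sigma,s)\le V(x,s)$. So $\E_x[\gamma(A)\mid A\le a+\delta]\ge V(x,s)>f(s)$.
\end{itemize}
Since $A\ge a$, the conditional expectation tends to $\gamma(a)$ as $\delta\downarrow0$. Thus $\gamma(a)\le f(s)$ if and only if $a\ge g(s)$. In particular the two definitions of $g$ agree, and $g(s)<\infty$ when $f(s)>0$.

For $x\le s-g(s)$, formula \eqref{value} is now clear. For $s-g(s)<x<s$, fact (H) gives $\{\eta<T\}=\{A\ge g(s)\}$ almost surely, and \eqref{value} follows from \eqref{section} and Lemma~\ref{fluct}(b).

To prove \eqref{fit}, let $a=g(s)\in(0,\infty)$ and $\rho'=\lim_{b\uparrow a}\rho_b$. By quasi-left-continuity and dominated convergence, $\hY_{\rho'}\ge a$ and
\[
\E\big[e^{-q\rho'}U(s+\hY_{\rho'}-a)\big]=\gamma(a-)\ge f(s).
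\]
On $\{\hY_{\rho'}>a\}$ we have $\rho_a=\rho'$. On $\{\hY_{\rho'}=a\}$, the process $s-a+\hY$ continues like $X$ under $\P_s$ until time $\eta$, when $\hY$ restarts from zero. Its continuation value in $\gamma(a)$ is therefore the right-hand side of \eqref{section} at $x=s$, with $\gamma(a)$ in place of $f(s)$. This equals $U(s)-p(f(s)-\gamma(a))$, where $p=\P_s(\eta<T)<1$. Hence
\[
\gamma(a)\ge\gamma(a-)-p\big(f(s)-\gamma(a)\big)\ge f(s)-p\big(f(s)-\gamma(a)\big).
\]
As $\gamma(a)\le f(s)$, this forces $\gamma(a)=f(s)$.

\medskip\noindent\emph{Step 3: $U$ solves \eqref{eq}.}
Put
\[
\Gamma_u(a,s)=\frac{(f(s)-R_au(s))^+}{1-r(a)}\quad(a>0),\qquad\Gamma_u(0,s)=0,
\]
so that $\N u(s)=\E[\Gamma_u(D,s)]$. For $x<s$, we combine \eqref{star} at $\tau_s^+$, formula \eqref{value} and Lemma~\ref{fluct}(b) to get
\begin{equation}\label{premium}
\E_{x,s}[\mu(\xi_\zeta);\zeta<\tau_s^+]=\E_x\big[(f(s)-R_AU(s))^+\big]=\E_x[\Gamma_U(A,s);\zeta<\tau_s^+].
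\end{equation}

Now work under $\P_s$ and fix $\delta>0$. Let $\theta_0=0$ and
\[
\sigma_j=\inf\{t\ge\theta_{j-1}:Y_t>\delta\},\qquad\theta_j=\inf\{t\ge\sigma_j:X_t>\oX_{\sigma_j}\}.
\]
When these times are finite, $Y_{\sigma_j}\ge\delta$ and $Y_{\theta_j}=0$, so they do not accumulate. Up to a null set, $\{D>\delta\}$ is the disjoint union of the events $\{\sigma_j<\zeta<\theta_j\}$. On the $j$th event, $\oX_\zeta=\oX_{\sigma_j}$ and $D=\oX_{\sigma_j}-\inf_{[\sigma_j,\zeta]}X$. Apply the strong Markov property and \eqref{premium} at each $\sigma_j$, and sum over $j$. This gives
\[
\E_s[\mu(\xi_\zeta);D>\delta]=\E_s[\Gamma_U(D,\oX_\zeta);D>\delta].
\]
Let $\delta\downarrow0$. On $\{D=0\}$ we have $X_\zeta=\oX_\zeta$. So Lemma~\ref{fluct}(a) yields
\[
U(s)=\E_s[(\N U+\kappa)(\oX_\zeta)],\qquad\kappa(y)=\P(D=0)\,\mu(y,y).
\]
This $\kappa$ vanishes on $\{U>f\}$, and it vanishes identically in regime (R). Thus $U$ solves \eqref{eq}, and hence \eqref{local}.

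\medskip\noindent\emph{Step 4: every solution $u$ of \eqref{local} satisfies $u\ge U$.}
Here we do not assume that $V$ is finite. Fix $y$ and set
\[
\Xi=\big(\Gamma_u(D,\oX_\zeta)+\kappa(\oX_\zeta)\big)1_{\{\zeta<\tau_y^+\}}+u(X_{\tau_y^+})1_{\{\tau_y^+<\zeta\}},\qquad v(x,s)=\E_{x,s}[\Xi].
\]
By \eqref{local} and Lemma~\ref{fluct}(a), $v(s,s)=u(s)$ for $s\le y$. The same holds trivially for $s>y$.

Let $x<s\le y$ and work under $\P_{x,s}$. On $\{\zeta<\tau_s^+\}$ we have $D=A$. On $\{\tau_s^+<\zeta\}$ we have $\oX_\zeta>s$, so $\Xi$ is the same functional of the path after $\tau_s^+$. Lemma~\ref{fluct}(b) gives
\[
v(x,s)\ge\E_x\big[R_Au(s)+(f(s)-R_Au(s))^+\big]\ge f(s).
\]
In regime (I), $v\ge f$ holds on the diagonal too.

Call a stopping time $\tau$ a \emph{record} if, on $\{\tau<\infty\}$, we have $Y_t\le Y_\tau$ for all $t\le\tau$ with $\oX_t=\oX_\tau$. For a record $\tau$, on $\{\tau<\zeta\wedge\tau_y^+\}$ the variable $D$, and therefore $\Xi$, is the same functional of the path after $\tau$. Hence
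\[
u(s)\ge\E_s[e^{-q\tau}v(\xi_\tau);\tau<\tau_y^+].
\]
Letting $y\to\infty$, we obtain $u(s)\ge\E_s[G_\tau]$. This holds for every record in regime (I), and for every record with $Y_\tau>0$ in regime (R).

Let $U_n$ be the diagonal value for the bounded payoff $f\wedge n$, and let $\tau$ be its optimal time from Step 1. This is the first time that $Y$ reaches a given function of $\oX$, so it is a record. In regime (I) we conclude that $u\ge U_n$. In regime (R), the times $\inf\{t\ge\tau:Y_t\ge\delta\}$ are records at which $Y>0$. By regularity they decrease to $\tau$ as $\delta\downarrow0$, and Fatou's lemma again gives $u\ge U_n$. Finally $U_n\uparrow U$ by monotone convergence.

\medskip\noindent\emph{Step 5: uniqueness.}
Let $u$ solve \eqref{eq}. By Step 4, $w=u-U\ge0$ and $V$ is finite. Then $R_au(s)\ge R_aU(s)\ge r(a)f(s)$, so $\N u\le\N U\le f$. Write $\kappa_u$ and $\kappa_U$ for the two obstacle terms, and put $j=\N u+\kappa_u-\N U-\kappa_U$. Then $w(s)=\E_s[j(\oX_\zeta)]$, and the expectation converges absolutely. Moreover $j\le0$ on $\{w>0\}$, because $u>f$ there.

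For a compact set $C\subset\{w=0\}$, let $\tau_C$ be the entrance time of $\xi$ into $\{(y,y):y\in C\}$. By (H), $\oX_\zeta\in C$ implies $\tau_C\le\zeta$, $\P_s$-almost surely. Therefore
\[
w(s)=\E_s[j(\oX_\zeta);\zeta<\tau_C]+\E_s[e^{-q\tau_C}w(X_{\tau_C})]\le\E_s[j^+(\oX_\zeta);\oX_\zeta\notin C].
\]
Since $j^+$ vanishes outside $\{w=0\}$, inner regularity makes the last term arbitrarily small. Hence $u=U$.

Steps 3 and 4 prove both finiteness criteria and the minimality of $U$. The minimality of $g$ follows because $R_a$ preserves order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:look}]
The value is finite when $\epsilon<\infty$, so consider $\epsilon=\infty$. If $\psi(1)<q$, then $\E[e^{X_\zeta}]<\infty$. Since $M$ and $M-X_\zeta$ are independent \cite[Chapter VI]{B}, we get $V(0,0)\le\E[e^M]<\infty$. If $\psi(1)\ge q$, then $Q_tV(0,0)\ge e^{-qt}(e^{t\psi(1)}-K)$ does not tend to zero. By Lemma~\ref{aux}(b), $V$ is infinite.

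(a) We have $V>0$ everywhere, so $g=\infty$ where $f=0$. Clearly $g=0$ on $[\epsilon,\infty)$, and Theorem~\ref{thm:main}(b) shows that $g$ is finite on $(\log K,\infty)$. On that interval,
\begin{equation}\label{ratio}
\frac{V(s-a,s)}{f(s)}=\sup_\tau\E\Big[e^{-q\tau}\frac{f(s+(\oX_\tau-a)^+)}{f(s)}\Big].
\end{equation}
This is nonincreasing in $s$ because $f$ is log-concave, so $g$ is nonincreasing. It tends to infinity at $\log K$ because the stopping region is closed. Once $\oX$ exceeds $\log K$, the process $g(\oX)$ stays bounded while $Y$ is almost surely unbounded. This gives the last assertion.

(b) Suppose that $X$ has bounded variation and \eqref{beta} holds. Under $\P_s$ we have $\oX_t\le s+H_t$, where $H_t=\mathtt d^+t+\sum_{u\le t}(\Delta X_u)^+$. Put
\[
\mathcal Lf(y)=\mathtt d^+f_+'(y)+\int_{(0,\infty)}(f(y+z)-f(y))\,\Pi(dz).
\]
By log-concavity $\mathcal Lf/f$ is nonincreasing, so \eqref{beta} gives $\mathcal Lf\le qf$ on $[s,\infty)$. By the change of variable formula, $e^{-qt}f(s+H_t)$ is a nonnegative supermartingale. Hence $U(s)=f(s)$, that is, $g(s)=0$.

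Conversely, let $g(s)=0$. Then $f(s)\ge e^{-qt}\E[f(s+\oX_t)]$, so
\begin{equation}\label{small}
\limsup_{t\downarrow0}t^{-1}\E[f(s+X_t^+)-f(s)]\le qf(s).
\end{equation}
Suppose first that $X$ has bounded variation, so that $X_t/t\to\mathtt d$ almost surely. Restrict the expectation to the two events that there is no jump, or exactly one jump, larger than $\delta$ by time $t$. Fatou's lemma bounds the left-hand side of \eqref{small} from below by
\[
\mathtt d^+e^s+\int_{(\delta,\infty)}(f(s+y)-f(s))\,\Pi(dy).
\]
Letting $\delta\downarrow0$ gives \eqref{beta}.

Suppose instead that $X$ has unbounded variation. Let $X'$ be $X$ with its jumps of modulus greater than one removed. Along $t=2^{-n}$, the quantity $t^{-1}\E|X'_t|$ increases to the expected variation of $X'$ on $[0,1]$, which is infinite. On the other hand, $\E[X_t']$ and $\E[(X_t')^2]$ are $O(t)$. Using $y^+\wedge b\ge y^+-y^2/b$, we get $t^{-1}\E[(X_t')^+\wedge b]\to\infty$ for each $b>0$. Now $f(s+y^+)-f(s)\ge e^s(y^+\wedge b)$ for $b=1\wedge(\epsilon-s)$, and with probability tending to one, independently of $X'$, no jump is removed before time $t$. This contradicts \eqref{small}.

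(c) For $K=0$, scaling gives $U(s)=ce^s$ with $c=U(0)\ge1$, and so $R_aU(s)=ce^sm(a)$. Equation \eqref{eq} at $s=0$ shows that $c$ satisfies \eqref{russian}, with equality if $c>1$. The right-hand side of \eqref{russian} is nonincreasing in $c$. Hence $c=c^*$ and $g\equiv k^*$.

For $K>0$, put $b=Ke^{-s}\in(0,1)$. Then
\[
e^{(y-a)^+}\le\frac{e^{(y-a)^+}-b}{1-b}\le e^{(y-a-\log(1-b))^+}.
\]
Inserting this in \eqref{ratio} and comparing with the case $K=0$ gives both bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
The function
\[
w(x,s)=e^{\Phi x}+\E_{x,s}\big[f(\oX_\zeta);f(\oX_\zeta)>e^{\Phi X_\zeta}\big]\big/\P(X_\zeta\le0)
\]
is supermedian. If $f(s)>e^{\Phi x}$, the event in the expectation contains $\{X_\zeta\le x\}$. So $w\ge f$ everywhere, and (S) gives sufficiency.

Conversely, let $V$ be finite. By \eqref{star},
\[
U(y)\,\P(M>y)\le\E\big[e^{-q\tau_y^+}U(X_{\tau_y^+})\big]=\E[\mu(\xi_\zeta);M>y]\longrightarrow0.
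\]
Under the Esscher measure $\P^\Phi$, the process $X$ has finite positive mean, so its overshoots are tight by the renewal theorem. Hence $e^{\Phi y}\P(M>y)=\E^\Phi[e^{-\Phi(X_{\tau_y^+}-y)}]$ is bounded away from zero, and $U(y)=o(e^{\Phi y})$. With $b=(1-e^{-q})/2$, there is therefore a constant $C$ such that $U(x)\le be^{\Phi x}+C$ for all $x$.

Let $\chi=V-Q_1V\ge0$. Then $\E[\chi(\xi_\zeta)]=q\int_0^1Q_tV(0,0)\,dt<\infty$. By \eqref{forget}, $\chi(x,s)\ge2bf(s)-U(x)$. On $\{f(M)>e^{\Phi X_\zeta}\}$ we thus have $\chi(\xi_\zeta)\ge bf(M)-C$, which proves necessity.
\end{proof}

\appendix
\section{An auxiliary result}
\begin{lem}\label{aux}
Suppose that $V$ is finite at some point.
\begin{itemize}
\item[(a)] $V$ is finite everywhere. For all $s$ and $t$, both $\E[U(s+\oX_t)]$ and $\int_{(1,\infty)}U(s+y)\,\Pi(dy)$ are finite.
\item[(b)] $Q_tV\downarrow0$ as $t\to\infty$, and $V$ is continuous.
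\item[(c)] There is a Borel function $\mu$, with $0\le\mu\le V$ and $\mu=0$ on $\{V>f\}$, such that $V(z)=\E_z[\mu(\xi_\zeta)]$ for all $z\in E$.
\end{itemize}
\end{lem}

\begin{proof}
By Fatou's lemma, it suffices in \eqref{problem} to use stopping times with finitely many values. For these, optional sampling and (S) give
\begin{equation}\label{os}
\E_z[e^{-q\tau}V(\xi_\tau)]\le V(z),\qquad\E_z[G_{\tau\vee t}]\le Q_tV(z).
\end{equation}

(a) By (S), $V(x,s)\ge e^{-qt}\E[U(x+X_t)]$. For every $y$ there is a $t$ with $\P(X_t>y)>0$. So the monotone function $U$ is finite everywhere, and hence so is $V$.

Choose $b$ with $\P(\uX_t>-b)\ge1/2$. The strong Markov property at $\tau_y^+$ gives $\P(\oX_t>y)\le2\P(X_t+b>y)$ for $y\ge0$. Hence $\E[U(s+\oX_t)]\le U(s)+2e^{qt}U(s+b)$.

Next let $X'$ be $X$ without its jumps larger than one, and choose $b$ with $\P(X_1'\ge-b)>0$. Considering the event of exactly one such jump by time $1$, we find
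\[
\P(X_1'\ge-b)\,e^{-\Pi(1,\infty)}\int_{(1,\infty)}U(s+y)\,\Pi(dy)\le\E[U(s+b+X_1)]<\infty.
\]

(b) Let $c=\lim_tQ_tV$, a decreasing limit. By \eqref{forget}, $c$ depends only on $x$, and it is nondecreasing. Dominated convergence gives $Q_tc=c$. By spatial homogeneity, every translate of $c$ has the same property. The function $p=V-c$ is supermedian, and $Q_tp\to0$.

Choose $b>0$ with $\pi=\P(X_1\le-b)>0$. Then
\[
p(x,s)\ge Q_1p(x,s)\ge e^{-q}\pi\big(f(s)-c(x-b)\big).
\]
So the supermedian function $c(x-b)+e^q\pi^{-1}p(x,s)$ dominates $f$. By (S) it dominates $V$. Applying $Q_t$ and letting $t\to\infty$ gives $c(x)\le c(x-b)$. Thus $c$ is constant, and $c=Q_1c=e^{-q}c$ forces $c=0$.

The finite-horizon value $V^t(z)=\sup_{\tau\le t}\E_z[G_\tau]$ is continuous, by the realisation of $\xi$ under $\P$, part (a) and dominated convergence. By \eqref{os}, $0\le V-V^t\le Q_tV$. The upper bound is monotone in each variable, so it tends to zero locally uniformly. Hence $V$ is continuous.

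(c) The function $e^{qh}Q_hV$ is supermedian, and it dominates $f$ because $f(\oX)$ is nondecreasing. By (S), $V\le e^{qh}Q_hV$. Hence $\mu_h=(V-Q_hV)/(qh)$ satisfies $0\le\mu_h\le V$. Put $\mu=\liminf_n\mu_{1/n}$.

Under $\P_z$, the process $S_t=e^{-qt}V(\xi_t)$ is a c\`adl\`ag supermartingale, and $\sup_{u\le t}S_u\le U(\oX_t)$ is integrable. Let $C$ be the predictable increasing process in its Doob--Meyer decomposition. We have just shown that $e^{qt}S_t$ is a submartingale. Integration by parts therefore gives $dC_t\le qS_t\,dt$. So $dC_t=\alpha_t\,dt$ with $\alpha$ adapted and $0\le\alpha\le qS$.

By Lebesgue's differentiation theorem and conditional dominated convergence, for almost every $t$,
\[
qe^{-qt}\mu_{1/n}(\xi_t)=n\,\E_z[C_{t+1/n}-C_t\mid\mathcal F_t]\longrightarrow\alpha_t\qquad\text{almost surely.}
\]
Together with (b), this gives $V(z)=\E_z[C_\infty]=\E_z[\mu(\xi_\zeta)]$.

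Finally, let $V(z)>f(z)$. Let $\sigma$ be the exit time of $\xi$ from a neighbourhood of $z$ on which $V-f$ is bounded away from zero. Take finitely valued stopping times $\tau_j$ with $\E_z[G_{\tau_j}]\to V(z)$. By \eqref{os}, $\E_z[e^{-q\tau_j}(V-f)(\xi_{\tau_j})]\to0$. Hence $\P_z(\tau_j<h\wedge\sigma)\to0$ for every $h>0$. Now
\[
G_{\tau_j}\le G_{\tau_j\vee h}+qh\,f(\oX_h)1_{\{\tau_j<h\}}.
\]
Take expectations, use \eqref{os} and let $j\to\infty$. This gives $\mu_h(z)\le\E_z[f(\oX_h);\sigma<h]$, which tends to zero as $h\downarrow0$. Thus $\mu(z)=0$.
\end{proof}

\section{Excursion theoretic calculations}\label{exc}
\begin{proof}[Proof of Lemma~\ref{fluct}]
(a) For $y\ge s$, we have $\{\oX_\zeta>y\}=\{\tau_y^+<\zeta\}$ almost surely. On this event, $D$ is the same functional of the path after $\tau_y^+$, and that path starts on the diagonal. Hence $\P_s(\oX_\zeta>y,\,D\in\cdot)=\P_s(\oX_\zeta>y)\,\P(D\in\cdot)$.

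(b) We decompose $\hY$ into excursions $\varepsilon$, with lifetimes $\ell$. The infimum $\uX$ is constant during each excursion.

In regime (R), let $L$ be the continuous local time of $\hY$ at zero and $n$ the excursion measure. Let $\mathtt a\ge0$ be the constant with $1_{\{\hY_t=0\}}\,dt=\mathtt a\,dL_t$; see \cite[Chapters IV and VI]{B}. By regularity, $\uX$ is continuous at the left endpoint of every excursion.

In regime (I), the times $\sigma_0=0$, $\sigma_{j+1}=\inf\{t>\sigma_j:X_t<X_{\sigma_j}\}$ do not accumulate. We take as excursions the pieces of $\hY$ on $[\sigma_j,\sigma_{j+1})$, with common law $n$. We let $dL$ be the counting measure of the finite $\sigma_j$, and put $\mathtt a=0$.

With $\rho_a$ also denoting the first passage time of an excursion above $a$, define
\[
I_a(u)=n\big(e^{-q\rho_a}u(s+\varepsilon(\rho_a)-a);\rho_a<\ell\big),\qquad J_a=q\mathtt a+n\big(1-e^{-q(\rho_a\wedge\ell)}\big).
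\]
Let $\alpha_t$ be either a constant $a>0$ or the process $s-\uX_t\ge s-x>0$. Put $\rho=\inf\{t:\hY_t>\alpha_t\}$, which is $\rho_a$ or $\tau_s^+$ respectively. This passage occurs during an excursion, and $\alpha$ is constant during each excursion. We use the compensation formula in regime (R), and the strong Markov property at the $\sigma_j$ in regime (I). Both give
\begin{align}
\E_x\big[\phi(\alpha_\rho)u(s+\hY_\rho-\alpha_\rho);\rho<\zeta\big]&=\E_x\int_{[0,\rho]}e^{-qt}\phi(\alpha_t)I_{\alpha_t}(u)\,dL_t,\label{c1}\\
\E_x\big[\phi(\alpha_\zeta);\zeta<\rho\big]&=\E_x\int_{[0,\rho]}e^{-qt}\phi(\alpha_t)J_{\alpha_t}\,dL_t.\label{c2}
\end{align}

First take $\alpha\equiv a$ and $\phi=1$. With $c_a=\E\int_{[0,\rho_a]}e^{-qt}\,dL_t$, we get $R_au(s)=c_aI_a(u)$ and $1=c_a(I_a(1)+J_a)$. Therefore
\begin{equation}\label{c3}
I_a(u)=R_au(s)\big(I_a(1)+J_a\big).
\end{equation}

Now take $\alpha=s-\uX$. Apply \eqref{c1} with $u=1$ and \eqref{c2}, both to the function $a\mapsto\phi(a)R_au(s)$, and add. By \eqref{c3},
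\[
\E_x[\phi(A)R_Au(s)]=\E_x\int_{[0,\rho]}e^{-qt}\phi(\alpha_t)I_{\alpha_t}(u)\,dL_t.
\]
Since $s+\hY_\rho-\alpha_\rho=X_{\tau_s^+}$, comparison with \eqref{c1} proves the first identity. The second follows from the case $u=1$, first for bounded $\phi$ and then by monotone convergence.

(c) By (a), conditioning on $\{M\le\delta\}$ does not change the law of $D$. On this event $D\le\delta-\uX_\zeta$, so
\[
\P(\uX_\zeta\ge-a\mid M\le\delta)\le\P(D\le a+\delta).
\]
For the other direction, let $\sigma=\inf\{t:X_t<-a\}$ and $p=\P(\sigma<\zeta\wedge\tau_\delta^+)$. The strong Markov property at $\sigma$ gives $\P(M\le\delta)\ge p\,\P(M\le a)$. On $\{D\le a,\,\sigma<\zeta,\,M\le\delta\}$, the supremum of $X$ over $[\sigma,\zeta]$ lies in $(0,\delta]$. Hence
\[
\P(D\le a,\,\uX_\zeta<-a\mid M\le\delta)\le\frac{\sup_{y\ge a}\P(y<M\le y+\delta)}{\P(M\le a)}.
\]
The right-hand side tends to zero as $\delta\downarrow0$, which completes the proof.
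\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} H. Airault and H. F\"ollmer, Relative densities of semimartingales, \emph{Invent. Math.} 27 (1974).
\bibitem{AAP} S. Asmussen, F. Avram and M. Pistorius, Russian and American put options under exponential phase-type L\'evy models, \emph{Stochastic Process. Appl.} 109 (2004).
\bibitem{AKP} F. Avram, A. Kyprianou and M. Pistorius, Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options, \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{BEK} P. Bank and N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, \emph{Ann. Probab.} 32 (2004).
\bibitem{B} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{CI} S. Christensen and A. Irle, A general method for finding the optimal threshold in discrete time, arXiv:1710.08250.
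\bibitem{EO} M. Egami and T. Oryu, A direct solution method for pricing options involving the maximum process, \emph{Finance Stoch.} 21 (2017). See also arXiv:1308.0509.
\bibitem{G} P. Gapeev, Discounted optimal stopping for maxima of some jump-diffusion processes, \emph{J. Appl. Probab.} 44 (2007).
\bibitem{GP} P. Greenwood and J. Pitman, Fluctuation identities for L\'evy processes and splitting at the maximum, \emph{Adv. Appl. Probab.} 12 (1980).
\bibitem{GS} X. Guo and L. Shepp, Some optimal stopping problems with nontrivial boundaries for pricing exotic options, \emph{J. Appl. Probab.} 38 (2001).
\bibitem{KM} H. Kaspi and A. Mandelbaum, L\'evy bandits: multi-armed bandits driven by L\'evy processes, \emph{Ann. Appl. Probab.} 5 (1995).
\bibitem{KV} M. Katehakis and A. Veinott, The multi-armed bandit problem: decomposition and computation, \emph{Math. Oper. Res.} 12 (1987).
\bibitem{K} A. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.
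\bibitem{KO} A. Kyprianou and C. Ott, A capped optimal stopping problem for the maximum process, \emph{Acta Appl. Math.} 129 (2014); arXiv:1204.3119.
\bibitem{Mi} P. Millar, Zero-one laws and the minimum of a Markov process, \emph{Trans. Amer. Math. Soc.} 226 (1977).
\bibitem{MS} E. Mordecki and P. Salminen, Optimal stopping of Hunt and L\'evy processes, \emph{Stochastics} 79 (2007).
\bibitem{NY} K. Noba and K. Yamazaki, On singular control for L\'evy processes, arXiv:2008.03021.
\bibitem{O} C. Ott, Optimal stopping problems for the maximum process with upper and lower caps, \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{Ped} J. Pedersen, Discounted optimal stopping problems for the maximum process, \emph{J. Appl. Probab.} 37 (2000).
\bibitem{P} G. Peskir, Optimal stopping of the maximum process: the maximality principle, \emph{Ann. Probab.} 26 (1998).
\bibitem{Pi} M. Pistorius, On exit and ergodicity of the spectrally one-sided L\'evy process reflected at its infimum, \emph{J. Theoret. Probab.} 17 (2004).
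\bibitem{RZ} N. Rodosthenous and M. Zervos, On the applicability of the maximality principle in optimal stopping: an example involving a diffusion and its running maximum, arXiv:2505.18394.
\bibitem{SS} L. Shepp and A. Shiryaev, The Russian option: reduced regret, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{Sh} A. Shiryaev, \emph{Optimal Stopping Rules}, Springer, 2008.
\end{thebibliography}
\end{document}
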